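\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ft}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proof}{\noindent\textsl{Proof.}\quad}
\newcommand{\qed}{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{Unique Factorization of Tensor Products\\ of Demazure Modules}
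\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when two tensor products of Demazure modules of a symmetrizable
Kac--Moody algebra are isomorphic, for arbitrary highest weights and Weyl group
elements. Demazure modules with connected support are shown to be prime, and a
product of them determines its factors. The proof rests on an extension of
Rajan's unique factorization theorem to finite dimensional indecomposable
modules over any complex Lie algebra. As a further application, unique
factorization is obtained for local Weyl modules, Kirillov--Reshetikhin modules
and fusion products of current algebras.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra over $\C$ with Borel subalgebra
$\gb=\gh\oplus\gn$, and let $V(\la)$ be its irreducible module with dominant
integral highest weight $\la$. Each Weyl group element $w$ singles out a vector
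of weight $w\la$, which generates a finite dimensional $\gb$-module
$V_w(\la)$, the Demazure module. Our problem is to decide when there is an
isomorphism
\begin{equation}\label{problem}
V_{w_1}(\la_1)\ot\cdots\ot V_{w_m}(\la_m)\simeq
V_{w'_1}(\la'_1)\ot\cdots\ot V_{w'_n}(\la'_n).
\end{equation}

If $\g$ is finite dimensional and simple and all the Weyl group elements are
the longest one, the answer is Rajan's theorem \cite{Ra}: the nontrivial
factors agree up to order. It has been extended to irreducible integrable
modules of Kac--Moody algebras \cite{VV}, and the same question has been treated
for Borcherds algebras \cite{RV} and parabolic Verma modules \cite{RKVV}.
These works rely on character formulae of Weyl type, which a general Demazure
module does not have. Prime factorizations of certain affine Demazure modules,
restricted to the underlying finite dimensional Lie algebra, were studied in
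\cite{CSVW}. It is remarked there that uniqueness is not known in general for
reducible modules. Tensor products of Demazure crystals were analyzed in
\cite{Ko}, \cite{ADG}, \cite{Se}. To our knowledge (\ref{problem}) has
remained unsolved beyond the irreducible case.

Here we solve (\ref{problem}) with no restriction on $\g$, the weights or the
Weyl group elements. Every Demazure module splits into a tensor product
according to the connected components of its support in the Dynkin diagram.
We prove that (\ref{problem}) holds over $\gn$ if and only if the two sides
have the same components. It holds over $\gb$ if and only if, in addition, the
total highest weights agree (Theorem \ref{th:main}).

Section 1 fixes the notation and introduces the components. In section 2 we
show that prime factorization of indecomposable modules is unique over an
arbitrary Lie algebra. This combines Rajan's theorem with the reductive
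envelopes of Andr\'e--Kahn \cite{AK} and O'Sullivan \cite{OS}. We then use
Demazure crystals to show that the components are prime. Section 3 contains the
solution of (\ref{problem}) and an application to current algebras.

\section{Demazure modules and their components}

\subsection{Notation}

We refer to \cite{Kac} for Kac--Moody algebras. The simple roots
$\alpha_i\in\gh^*$ $(i\in I)$ are linearly independent, and so are the coroots
$h_i\in\gh$. The Chevalley generators are $e_i,f_i$, and $\gn$ is generated by
the $e_i$. The Weyl group $W$ is generated by the reflections $r_i$. Put
\[
P^+=\{\la\in\gh^*\mid\langle\la,h_i\rangle\in\Z_{\ge0}\mbox{ for all }i\}.
\]
For $\la\in P^+$ and $w\in W$ the weight space $V(\la)_{w\la}$ is a line
$\C v_{w\la}$, and $V_w(\la)=U(\gn)v_{w\la}$.

By a \emph{weight module} we mean a finite dimensional $\gb$-module on which
$\gh$ acts semisimply. A \emph{shift} of it is its tensor product with a one
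dimensional module $\C_\xi$, where $\xi\in\gh^*$. The action of $\gn$ on a
weight module $M$ is nilpotent. Hence every nonzero $\gn$-submodule meets the
space $M^\gn$ of invariants, and vectors spanning $M/\gn M$ generate $M$.
Since $V_w(\la)^\gn=\C v_\la$, every Demazure module is indecomposable over
$\gn$.

For $J\subset I$ let $\g_J$ be the subalgebra generated by $e_i,f_i$
$(i\in J)$, and let $W_J$ be its Weyl group. The subspace
$L_J(\la)=U(\g_J)v_\la$ is the irreducible $\g_J$-module with highest weight
$\la_J=(\langle\la,h_i\rangle)_{i\in J}$. It is killed by $e_i$ for
$i\notin J$, and it contains $V_w(\la)$ when $w\in W_J$.

Two standard facts will be needed. First, the graded dual of $V(\la)$ is
generated over $\gn$ by a vector $\phi$ of weight $-\la$, with the defining
relations
\begin{equation}\label{presentation}
e_i^{\langle\la,h_i\rangle+1}\phi=0\qquad(i\in I).
\end{equation}
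This is Corollary 10.4 of \cite{Kac}, written for lowest weight modules.
Second, let $L(\mu),L(\nu)$ be nontrivial finite dimensional irreducible
modules of a finite dimensional simple Lie algebra. Then
\begin{equation}\label{strict}
\dim L(\mu+\nu)<\dim L(\mu)\,\dim L(\nu).
\end{equation}
Indeed, each positive coroot contributes factors $1+a+b\le(1+a)(1+b)$ with
$a,b\ge0$ to Weyl's dimension formula, and $ab>0$ for the highest coroot.

\subsection{Demazure crystals}

Let $\B(\la)$ be the crystal of $V(\la)$, with highest element $u_\la$.
Our tensor product rule is
\[
\ft_i(b\ot b')=
\begin{cases}
\ft_ib\ot b'&\mbox{if }\varphi_i(b)>\varepsilon_i(b'),\\
b\ot\ft_ib'&\mbox{otherwise}.
\end{cases}
\]
We quote the following from \cite{Kas}. The Demazure character formula
\cite{Ku}, \cite{Ma} identifies the characters in the quantum and the classical
settings.

\begin{theorem}[\cite{Kas}]\label{th:crystal}
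There are subsets $\B_w(\la)\subset\B(\la)$ $(w\in W)$ with the following
properties.
\begin{enumerate}
\item[(1)] $\B_1(\la)=\{u_\la\}$, and
$\B_{r_iw}(\la)=\bigcup_{k\ge0}\ft_i^k\B_w(\la)\setminus\{0\}$ whenever $r_iw$
is longer than $w$.
\item[(2)] $\ch V_w(\la)=\sum_{b\in\B_w(\la)}e^{\wt b}$.
\item[(3)] The intersection of $\B_w(\la)$ with an $i$-string of $\B(\la)$ is
empty, the top element alone, or the whole string.
\end{enumerate}
\end{theorem}

\subsection{Supports and components}

The \emph{support} $S(w,\la)$ is the set of $i\in I$ such that $\alpha_i$
occurs in $\la-w\la$. It is empty exactly when $\dim V_w(\la)=1$.

Call $(w,\la)$ \emph{reduced} if $w$ is the unique shortest element of $W$
sending $\la$ to $w\la$. Every Demazure module comes from a reduced pair. For
such a pair take a reduced expression $w=r_{i_l}\cdots r_{i_1}$ and put
\[
y_k=r_{i_k}\cdots r_{i_1},\qquad v_k=v_{y_k\la},\qquad
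n_k=\langle y_{k-1}\la,h_{i_k}\rangle .
\]
We have $n_k>0$, because $n_k\ge0$ and a letter with $n_k=0$ could be deleted.
The representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{chain}
e_{i_k}^{n_k}v_k\in\C^\times v_{k-1},\qquad e_{i_k}v_{k-1}=0,\qquad
\langle\wt v_k,h_{i_k}\rangle=-n_k .
\end{equation}
Thus $\la-w\la=\sum_kn_k\alpha_{i_k}$ and $S(w,\la)=\{i_1,\ldots,i_l\}$.

\begin{lemma}\label{le:support}
The generator $e_i$ is nonzero on $V_w(\la)$ if and only if $i\in S(w,\la)$.
For such $i$, $\la-k\alpha_i$ is a weight of $V_w(\la)$ exactly for the
integers $0\le k\le\langle\la,h_i\rangle$.
\end{lemma}

\Proof
We may assume that $(w,\la)$ is reduced. All the weights lie between $w\la$ and
$\la$, so $e_i$ vanishes for $i$ outside the support. For $i$ in the support it
is nonzero by (\ref{chain}). In that case Theorem \ref{th:crystal} (1) shows
that $\B_w(\la)$ contains every nonzero $\ft_i^ku_\la$, which gives the listed
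weights. No other $\la-k\alpha_i$ is a weight of $V(\la)$.
\qed

\begin{lemma}\label{le:shift}
A weight module $M$ which is isomorphic to $V_w(\la)$ over $\gn$ is isomorphic
over $\gb$ to a shift of $V_w(\la)$.
\end{lemma}

\Proof
The algebra $\gh$ acts semisimply on $\Hom_\gn(V_w(\la),M)$. Some weight
component of the given isomorphism is nonzero on $v_\la$. Its kernel contains
no nonzero invariant vector, so it is injective. It is bijective by dimension.
\qed

Let $(w,\la)$ be reduced, and let $S_1,\ldots,S_c$ be the connected components
of $S(w,\la)$ in the Dynkin diagram. Write $w=w^{(1)}\cdots w^{(c)}$ with
$w^{(a)}\in W_{S_a}$. Each pair $(w^{(a)},\la)$ is reduced and has support
$S_a$. We call the elements of
\begin{equation}\label{components}
C(w,\la)=\{(w^{(a)},\la_{S_a})\mid1\le a\le c\}
\end{equation}
the \emph{components} of $V_w(\la)$.

\begin{proposition}\label{pr:components}
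Let $(w,\la)$ and $(w',\la')$ be reduced, and put $S=S(w,\la)$.
\begin{enumerate}
\item[(1)] $V_w(\la)$ is isomorphic to a shift of
$V_{w^{(1)}}(\la)\ot\cdots\ot V_{w^{(c)}}(\la)$.
\item[(2)] $V_w(\la)\simeq V_{w'}(\la')$ over $\gn$ if and only if $w=w'$ and
$\la_S=\la'_S$.
\end{enumerate}
\end{proposition}

\Proof
(1) The subalgebras $\g_{S_a}$ commute with each other, and $L_S(\la)$ is the
outer tensor product of the $L_{S_a}(\la)$. The vector $v_{w\la}$ corresponds
to the product of the $v_{w^{(a)}\la}$. The generator $e_i$ acts only on the
$a$-th factor if $i\in S_a$, and acts as zero if $i\notin S$. This gives an
isomorphism over $\gn$, and Lemma \ref{le:shift} applies.

(2) The condition is sufficient because the $\gn$-module $L_S(\la)$ and its
extremal lines depend only on $\la_S$. Conversely, suppose that the two modules
are isomorphic over $\gn$. By Lemma \ref{le:shift} they differ by a shift,
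which matches the highest weights and the lowest weights. Lemma
\ref{le:support} gives $S(w',\la')=S$ and $\la_S=\la'_S$, and we have
$\la-w\la=\la'-w'\la'$. Since $W_S$ fixes $\la-\la'$, it follows that
$w\la=w'\la$ and $w\la'=w'\la'$. Both pairs are reduced, so $w=w'$.
\qed

\section{Prime modules}

We begin with a uniqueness theorem valid for every Lie algebra. We then prove
that the components (\ref{components}) are prime over $\gn$.

\subsection{Uniqueness of prime factorization}

Let $\ga$ be any complex Lie algebra, possibly infinite dimensional. In this
subsection all modules are finite dimensional. Write $M\sim M'$ if $M'$ is
isomorphic to the tensor product of $M$ with a one dimensional module.

Call $M$ \emph{prime} if it is indecomposable, $\dim M>1$, and $M$ is not
isomorphic to a tensor product of two modules of dimension greater than one.
Tensor factors of an indecomposable module are indecomposable. Hence every
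indecomposable module of dimension greater than one is a tensor product of
primes.

\begin{theorem}\label{th:general}
Let $P_1,\ldots,P_m$ and $Q_1,\ldots,Q_n$ be prime $\ga$-modules such that
\[
P_1\ot\cdots\ot P_m\sim Q_1\ot\cdots\ot Q_n .
\]
Then $m=n$ and, after renumbering, $P_k\sim Q_k$ for all $k$.
\end{theorem}

The proof uses two known theorems and a lemma.

\begin{theorem}[\cite{Ra}]\label{th:rajan}
Let $\gs$ be a finite dimensional complex simple Lie algebra. If two tensor
products of nontrivial irreducible $\gs$-modules are isomorphic, then their
factors agree up to isomorphism and order.
\end{theorem}

The second is Matsushima's criterion together with a standard consequence of
the slice theorem.

\begin{theorem}[\cite{Lu}]\label{th:luna}
Let a complex reductive group $G$ act on an affine variety, and let $y$ be a
point with closed orbit. Then the stabilizer $G_y$ is reductive. Moreover $y$
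has a $G$-stable open neighborhood in which the stabilizer of every point is
conjugate to a subgroup of $G_y$.
\end{theorem}

The next lemma is a form of the existence theorem for reductive envelopes
\cite{AK}, and the idea of proving it by group theory is due to O'Sullivan
\cite{OS}. We include the short argument.

\begin{lemma}[\textrm{cf.} \cite{AK}, \cite{OS}]\label{le:envelope}
Let $\Gamma$ be a connected reductive group and $\pi:\ga\to\Lie\Gamma$ a
homomorphism. Let $G\subset\Gamma$ have the least dimension among the closed
connected reductive subgroups whose Lie algebra contains $\pi(\ga)$. Then two
rational $G$-modules which are isomorphic over $\ga$ are isomorphic over $G$.
\end{lemma}

\Proof
Let $M,M'$ be the two modules, and let $X\subset\Hom_\C(M,M')$ be the set of
linear isomorphisms. It is the nonvanishing locus of a determinant, hence an
affine $G$-variety. Let $x\in X$ be an $\ga$-isomorphism. The Lie algebra of
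$G_x$ is the annihilator of $x$ in $\Lie G$, so it contains $\pi(\ga)$.

The closure of $Gx$ in $X$ contains an orbit $Gy$ which is closed in $X$. Every
$G$-stable open neighborhood of $y$ contains $x$. By Theorem \ref{th:luna} we
may move $y$ within its orbit so that $G_x\subset G_y$. The identity component
of $G_y$ is then a connected reductive subgroup whose Lie algebra contains
$\pi(\ga)$. By minimality it equals $G$. Thus $y$ is a $G$-isomorphism.
\qed

\noindent\emph{Proof of Theorem \ref{th:general}}.\quad
If one of the products is empty, so is the other by dimension. Otherwise we
absorb the one dimensional module into $Q_1$, so that the two products are
isomorphic. Apply Lemma \ref{le:envelope} to
\[
\Gamma=\prod_kGL(P_k)\times\prod_lGL(Q_l)
\]
and the given action $\pi$ of $\ga$. We obtain
\begin{equation}\label{Giso}
P_1\ot\cdots\ot P_m\simeq Q_1\ot\cdots\ot Q_n\qquad\mbox{over }G .
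\end{equation}
Write $\Lie G=\mathfrak z\oplus\gs_1\oplus\cdots\oplus\gs_r$, where
$\mathfrak z$ is the center and the $\gs_j$ are simple.

Each $P_k$ is completely reducible over $G$ and indecomposable over $\ga$.
It is therefore irreducible over $G$. Hence it is the outer tensor product of a
character of $\mathfrak z$ and of irreducible modules of the $\gs_j$. Pulling
back by $\pi$ gives a tensor factorization of $P_k$ over $\ga$. Since $P_k$ is
prime, exactly one $\gs_j$ acts nontrivially on it, and this action is
irreducible. The same holds for each $Q_l$.

Fix $j$. Let $P$ and $Q$ be the tensor products of those $P_k$ and those $Q_l$,
respectively, on which $\gs_j$ acts nontrivially. Restricted to $\gs_j$,
(\ref{Giso}) reads $P^{\oplus c}\simeq Q^{\oplus c'}$ for some positive
integers $c,c'$. A tensor product of irreducible modules has a greatest weight,
and this weight has multiplicity one. Thus $c=c'$ and $P\simeq Q$ over $\gs_j$.

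Theorem \ref{th:rajan} now matches the factors of $P$ with those of $Q$. Two
matched factors are isomorphic over $\gs_1\oplus\cdots\oplus\gs_r$, and
$\mathfrak z$ acts on each by scalars. They therefore differ by a character of
$\Lie G$, hence by a character of $\ga$. Doing this for every $j$ proves the
theorem.
\qed

\begin{remark}
Indecomposability cannot be omitted from the definition of a prime. Let $V$ be
the two dimensional irreducible module of $\mathfrak{sl}_2$. In the
representation ring $\Z[V]$ we have the well known identity (cf. \cite{NH})
\[
(1+V+V^2)(1+V^3)=(1+V)(1+V^2+V^4).
\]
None of these four modules is a nontrivial tensor product. Indeed, $1+V$ and
$1\pm V+V^2$ are irreducible polynomials, and neither $1-V+V^2$ nor its
negative is the class of a module.
\end{remark}

\subsection{Primality of Demazure modules}

\begin{proposition}\label{pr:prime}
If $S(w,\la)$ is nonempty and connected, then $V_w(\la)$ is prime over $\gn$.
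\end{proposition}

We prepare three lemmas. The first puts weights on the factors of a
hypothetical factorization. The second identifies them as Demazure modules.
The third derives a symmetry from their crystals.

\begin{lemma}\label{le:weights}
Suppose that $\dim V_w(\la)>1$ and that $V_w(\la)$ is not prime over $\gn$.
Then $V_w(\la)\simeq A\ot B$ over $\gb$ for some weight modules $A,B$ of
dimension greater than one.
\end{lemma}

\Proof
Put $V=V_w(\la)$. As $V$ is indecomposable, we have
$V\simeq P_1\ot\cdots\ot P_m$ over $\gn$ with $m\ge2$ and all $P_k$ prime.
The normalized trace $x\mapsto\operatorname{tr}_M(x)/\dim M$ is a character of
$\gn$. It is additive under tensor products and vanishes for $M=V$. Subtracting
it from the action on each $P_k$, we may assume that $\gn$ acts on every $P_k$
with trace zero. For such modules the relation $\sim$ means isomorphism.

The torus $T=(\C^\times)^I$ acts on $\gn$ by the automorphisms
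$e_i\mapsto t_ie_i$. Write $M^t$ for the pullback of a module $M$ by $t\in T$.
Multiplying the weight space of weight $\la-\sum_ic_i\alpha_i$ by
$\prod_it_i^{-c_i}$ shows that $V^t\simeq V$. By Theorem \ref{th:general}, $T$
permutes the finitely many isomorphism classes of the $P_k$. A divisible group
has no nontrivial finite quotient, so $P_k^t\simeq P_k$ for all $t$ and $k$.

It follows that the algebraic group
\[
\{(t,g)\in T\times GL(P_k)\mid ge_ig^{-1}=t_ie_i\mbox{ on }P_k
\mbox{ for all }i\}
\]
projects onto $T$. So does a maximal torus of its identity component
(\cite{Bo}, Proposition 11.14). The Lie algebra of that torus provides
commuting semisimple operators $D_j$ $(j\in I)$ on $P_k$ with
$[D_j,e_i]=\delta_{ij}e_i$. Letting $h\in\gh$ act as
$\sum_j\langle\alpha_j,h\rangle D_j$ makes $P_k$ a weight module.

Put $A=P_1$ and $B=P_2\ot\cdots\ot P_m$. By Lemma \ref{le:shift} we have
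$V\simeq A\ot B$ over $\gb$ after a shift of $A$.
\qed

\begin{lemma}\label{le:factors}
Let $(w,\la)$ be reduced, and suppose that $V_w(\la)\simeq A\ot B$ for weight
modules $A,B$. Then there are $\mu,\nu\in P^+$ with $\mu+\nu=\la$ such that $A$
and $B$ are isomorphic to shifts of $V_w(\mu)$ and $V_w(\nu)$, respectively.
\end{lemma}

\Proof
Identify $V=V_w(\la)$ with $A\ot B$ and put $S=S(w,\la)$. For $i\notin S$ the
operator $e_i\ot1+1\ot e_i$ vanishes. Hence $e_i$ is a scalar on $A$ and on
$B$, and this scalar is zero by nilpotency.

Since $A^\gn\ot B^\gn\subset V^\gn=\C v_\la$, both $A^\gn$ and $B^\gn$ are
lines. The line $V/\gn V$, of weight $w\la$, maps onto
$(A/\gn A)\ot(B/\gn B)$, so these two quotients are lines as well. Choose
weight vectors $a\in A$ and $b\in B$ spanning them. They generate $A$ and $B$,
and $a\ot b$ has weight $w\la$.

For a nonzero weight vector $x$ of a weight module put
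\[
\ell_i(x)=\max\{p\mid e_i^px\ne0\},\qquad
d_i(x)=\ell_i(x)+\langle\wt x,h_i\rangle .
\]
If $p=\ell_i(x)$ and $q=\ell_i(x')$, then
\begin{equation}\label{top}
e_i^{p+q}(x\ot x')=\binom{p+q}{p}\,e_i^px\ot e_i^qx'\ne0,\qquad
e_i^{p+q+1}(x\ot x')=0 .
\end{equation}
Consequently
\begin{equation}\label{additive}
d_i(x\ot x')=d_i(x)+d_i(x').
\end{equation}
On $V$ the function $d_i$ takes values in $\Z_{\ge0}$. This is because $e_i^p$
is injective on any weight space of $V(\la)$ on which $h_i$ acts as $-p\le0$.

We now follow the chain (\ref{chain}). Put $a_l=a$ and $b_l=b$, and define
\[
a_{k-1}=e_{i_k}^{\ell_{i_k}(a_k)}a_k,\qquad
b_{k-1}=e_{i_k}^{\ell_{i_k}(b_k)}b_k\qquad(l\ge k\ge1).
\]
By (\ref{chain}), (\ref{top}) and descending induction, $a_k\ot b_k$ is a
nonzero multiple of $v_k$. In particular $a_0$ and $b_0$ span $A^\gn$ and
$B^\gn$. Moreover
\begin{equation}\label{zero}
d_{i_k}(a_k)+d_{i_k}(b_k)=d_{i_k}(v_k)=0\qquad(1\le k\le l).
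\end{equation}

For each $i\in S$ fix an index $k(i)$ with $i_{k(i)}=i$. Replacing $(A,B)$ by
$(A\ot\C_\xi,B\ot\C_{-\xi})$ adds $\langle\xi,h_i\rangle$ to $d_i$ on $A$.
The $h_i$ are linearly independent, so we may arrange that
\[
d_i(a_{k(i)})=0\quad(i\in S),\qquad
\langle\wt a_0,h_i\rangle=0\quad(i\notin S).
\]
Then $d_i(b_{k(i)})=0$ by (\ref{zero}). Apply (\ref{additive}) to
$x\ot b_{k(i)}$ and to $a_{k(i)}\ot x'$. This gives
\begin{equation}\label{nonneg}
d_i\mbox{ takes values in }\Z_{\ge0}\mbox{ on }A\mbox{ and on }B
\qquad(i\in S).
\end{equation}

Put $\mu=\wt a_0$ and $\nu=\wt b_0$, so that $\mu+\nu=\la$. For $i\in S$ their
values on $h_i$ are $d_i(a_0)$ and $d_i(b_0)$. For $i\notin S$ they are $0$ and
$\langle\la,h_i\rangle$. Hence $\mu,\nu\in P^+$. By (\ref{nonneg}), both terms
on the left of (\ref{zero}) vanish for every $k$. This says that
$\wt a_{k-1}=r_{i_k}\wt a_k$, and likewise for the $b_k$. Therefore
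$\wt a=w\mu$ and $\wt b=w\nu$.

It remains to embed $A$ into $V(\mu)$. Take $\phi\in A^*$ of weight $-\mu$ with
$\phi(a_0)=1$. It generates $A^*$, because $A^*/\gn A^*$ is dual to $A^\gn$.
We claim that $e_i^{p+1}\phi=0$ for $p=\langle\mu,h_i\rangle$. This is clear
for $i\notin S$. If it fails for some $i\in S$, there is an $x\in A$ of weight
$\mu-(p+1)\alpha_i$ with $e_i^{p+1}x\ne0$. Now $\mu+\alpha_i$ is not a weight
of $A$, since $\la+\alpha_i$ is not a weight of $V$. Thus $\ell_i(x)=p+1$ and
\[
d_i(x)=(p+1)+p-2(p+1)=-1,
\]
contrary to (\ref{nonneg}). This proves the claim.

By (\ref{presentation}), $A^*$ is a quotient of the graded dual of $V(\mu)$.
Hence $A$ embeds into $V(\mu)$ over $\gb$. Its generator $a$ has weight $w\mu$,
so the image is $V_w(\mu)$. The same argument applies to $B$.
\qed

The last lemma is a case of the criterion of Kouno \cite{Ko}, whose relation to
the string property was found in \cite{ADG}. See \cite{Se} for the Kac--Moody
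setting. We prove the part that we need.

\begin{lemma}\label{le:symmetry}
Let $\mu,\nu\in P^+$ satisfy
$\dim V_w(\mu+\nu)=\dim V_w(\mu)\,\dim V_w(\nu)$. Then $\ch V_w(\nu)$ is
invariant under $r_i$ for every $i\in S(w,\mu)$.
\end{lemma}

\Proof
Identify $\B(\mu+\nu)$ with the connected component of $u_\mu\ot u_\nu$ in
$\B(\mu)\ot\B(\nu)$. A nonzero $\ft_j^k(b\ot b')$ has the form
$\ft_j^pb\ot\ft_j^{k-p}b'$. Hence Theorem \ref{th:crystal} (1) gives
$\B_w(\mu+\nu)\subset\B_w(\mu)\ot\B_w(\nu)$. By the hypothesis and Theorem
\ref{th:crystal} (2),
\begin{equation}\label{equal}
\B_w(\mu+\nu)=\B_w(\mu)\ot\B_w(\nu).
\end{equation}

Let $i\in S(w,\mu)$. The element of weight $w\mu$ is reached from $u_\mu$ by
arrows inside $\B_w(\mu)$, and one of these arrows has color $i$. By Theorem
\ref{th:crystal} (3), $\B_w(\mu)$ contains a whole $i$-string whose top $b$
satisfies $p=\varphi_i(b)\ge1$.

Let $b'$ be the top of any $i$-string meeting $\B_w(\nu)$. Then
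$b'\in\B_w(\nu)$. Both $b\ot b'$ and $\ft_i(b\ot b')=\ft_ib\ot b'$ belong to
the set (\ref{equal}). By Theorem \ref{th:crystal} (3), so does their whole
$i$-string. That string contains $\ft_i^pb\ot\ft_i^kb'$ for
$0\le k\le\varphi_i(b')$. Thus $\B_w(\nu)$ is a union of $i$-strings, and its
character is $r_i$-invariant.
\qed

\noindent\emph{Proof of Proposition \ref{pr:prime}}.\quad
We may assume that $(w,\la)$ is reduced, so that $w\in W_S$ for $S=S(w,\la)$.
Suppose that $V_w(\la)$ is not prime. Lemmas \ref{le:weights} and
\ref{le:factors} give $\mu,\nu\in P^+$ with $\mu+\nu=\la$ and
\begin{equation}\label{dimension}
\dim V_w(\la)=\dim V_w(\mu)\,\dim V_w(\nu),
\end{equation}
where both factors exceed one. The sets $S'=S(w,\mu)$ and $S''=S(w,\nu)$ are
nonempty, and their union is $S$.

We first show that $S'=S''=S$. Let $i\in S'\setminus S''$, and let $\xi$ be a
weight of $V_w(\nu)$. By Lemma \ref{le:symmetry}, $r_i\xi$ is also a weight.
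Differences of weights involve only the $\alpha_j$ with $j\in S''$, so
$\langle\xi,h_i\rangle=0$. By Lemma \ref{le:support}, each $\alpha_j$ with
$j\in S''$ is a difference of two weights. Hence $\langle\alpha_j,h_i\rangle=0$
for all $j\in S''$. Thus no edge joins $S\setminus S''$ to $S''$. Since $S$ is
connected, $S''=S$. Exchanging $\mu$ and $\nu$ gives $S'=S$.

Lemma \ref{le:symmetry} now shows that $W_S$ permutes the weights of
$V_w(\mu)$ and those of $V_w(\nu)$. These actions are faithful, since every
$\alpha_i$ with $i\in S$ is a difference of weights. So $W_S$ is finite and
$\g_S$ is a finite dimensional simple Lie algebra.

The submodule $V_w(\mu)\subset L_S(\mu)$ contains the lowest weight of
$L_S(\mu)$, by $W_S$-invariance. Hence it equals $L_S(\mu)$, and likewise
$V_w(\nu)=L_S(\nu)$. Since $V_w(\la)\subset L_S(\mu+\nu)$, equation
(\ref{dimension}) contradicts (\ref{strict}).
\qed

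\section{Factorization of tensor products}

\subsection{Kac--Moody case}

We can now answer (\ref{problem}).

\begin{theorem}\label{th:main}
Let $\g$ be any symmetrizable Kac--Moody algebra. Let $(w_k,\la_k)$
$(1\le k\le m)$ and $(w'_l,\la'_l)$ $(1\le l\le n)$ be reduced pairs. An
isomorphism (\ref{problem}) exists over $\gn$ if and only if
\begin{equation}\label{multiset}
\bigsqcup_{k=1}^mC(w_k,\la_k)=\bigsqcup_{l=1}^nC(w'_l,\la'_l)
\end{equation}
as multisets. It exists over $\gb$ if and only if (\ref{multiset}) holds and
$\sum_k\la_k=\sum_l\la'_l$.
\end{theorem}

\Proof
By Proposition \ref{pr:components} (1), each side of (\ref{problem}) is a shift
of the tensor product of the Demazure modules attached to its components.
These modules are prime over $\gn$ by Proposition \ref{pr:prime}.

Suppose that the two sides are isomorphic over $\gn$. Theorem \ref{th:general}
matches their prime factors up to characters of $\gn$. The characters are zero,
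because $\gn$ acts nilpotently on all the factors. Proposition
\ref{pr:components} (2) then gives (\ref{multiset}).

Conversely, assume (\ref{multiset}). By Proposition \ref{pr:components} (2) and
Lemma \ref{le:shift}, the two sides are isomorphic over $\gb$ up to a shift.
In particular they are isomorphic over $\gn$. Their greatest weights are
$\sum_k\la_k$ and $\sum_l\la'_l$. Equality of these weights is therefore
necessary and sufficient for an isomorphism over $\gb$.
\qed

When all the supports are nonempty and connected, the theorem takes the
following form. An isomorphism (\ref{problem}) forces $m=n$ and, after
renumbering,
\[
w_k=w'_k,\qquad\langle\la_k,h_i\rangle=\langle\la'_k,h_i\rangle
\quad\mbox{for all }i\in S(w_k,\la_k).
\]

\subsection{$A_{N-1}$ case}

For $\g=\mathfrak{sl}_N$ the extremal weight $w\la$ is a vector
$\gamma=(\gamma_1,\ldots,\gamma_N)\in\Z^N$, taken modulo $(1,\ldots,1)$, and
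$\la$ is its decreasing rearrangement. Write $K(\gamma)$ for the Demazure
module. The coefficient of $\alpha_i$ in $\la-\gamma$ is
$\sum_{j\le i}(\la_j-\gamma_j)$. Thus $i$ lies outside the support exactly when
\[
\min(\gamma_1,\ldots,\gamma_i)\ge\max(\gamma_{i+1},\ldots,\gamma_N).
\]
Cut $\gamma$ at all such $i$. The components correspond to the resulting blocks
of length at least two. Each block is recorded with its position, up to adding
a constant to its entries. For example,
\[
K(1,2\,|\,0,1)\ot K(2,4\,|\,0,2)\simeq K(2,3\,|\,0,2)\ot K(1,3\,|\,0,1)
\]
over $\gb$. By Theorem \ref{th:main}, two products of the $K(\gamma)$ can be
isomorphic only through such a redistribution of blocks.

\subsection{Current algebra case}

Let $\gs$ be a finite dimensional simple Lie algebra, $R$ a commutative unital
$\C$-algebra, and $\ga=\gs\ot R$. Call a finite dimensional $\ga$-module $M$
\emph{local} if there are an ideal $\gm\subset R$ of codimension one and a
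nonzero dominant integral weight $\la$ of $\gs$ with the following properties.
\begin{description}
\item[(I)] The elements of $\gs\ot\gm$ act nilpotently on $M$.
\item[(II)] $\overline M=M/(\gs\ot\gm)M$ is the irreducible $\gs$-module
$L(\la)$.
\item[(III)] Every weight of $M$ is at most $\la$ in the dominance order.
\end{description}
For $R=\C[t]$ and $\gm=t\C[t]$, these hold for every nonzero graded quotient of
a graded local Weyl module with nonzero highest weight. This class contains the
graded Kirillov--Reshetikhin modules and the fusion products of irreducible
evaluation modules, apart from the trivial module.

\begin{theorem}
If two tensor products of local $\ga$-modules are isomorphic, then their
factors agree up to isomorphism and order.
\end{theorem}

\Proof
Since $\ga=[\gs,\ga]$, the algebra $\ga$ has no nonzero character. By Theorem
\ref{th:general} it suffices to show that a local module $M$ is prime. By (I)
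and Engel's theorem, every nonzero direct summand of $M$ contributes to
$\overline M$. So $M$ is indecomposable by (II).

Suppose that $M\simeq A\ot B$, and let $x\in\gs\ot\gm$. By (I), $x$ has only
one eigenvalue on $A$. This eigenvalue is zero, since the trace is a character
of $\ga$. The same holds on $B$. Thus $\overline A$ and $\overline B$ are
nonzero, and $\overline A\ot\overline B$ is a quotient of $\overline M=L(\la)$.
By (\ref{strict}) we may assume that $\overline A=L(\la)$ and
$\overline B=\C$.

By (III), every weight of $B$ is then at most $0$. A dominant weight with this
property is zero, so $\gs$ acts trivially on $B$. Hence so does
$\ga=[\gs,\ga]$, and $B=\overline B$ is one dimensional.
\qed

\section{Discussion}

Theorem \ref{th:main} says that the splitting along the Dynkin diagram accounts
for all coincidences among tensor products of Demazure modules. The algebra
over which one factorizes matters here. Many affine Demazure modules with full
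support become tensor products after restriction to the underlying finite
dimensional Lie algebra \cite{FL}, \cite{CSVW}. By Proposition \ref{pr:prime},
none of these factorizations can be realized over $\gn$.

Our theorem concerns isomorphisms of modules. For $\gb$-modules this is a
stronger hypothesis than equality of characters, and we do not prove that a
product of Demazure characters determines (\ref{multiset}). Characters can
factor when the modules do not. An example is
$\ch V(\rho)=e^\rho\prod_{\alpha>0}(1+e^{-\alpha})$ in finite type, where
$\rho$ is the half sum of the positive roots. The analogous question for
Demazure modules of $U_q(\g)$ also lies outside our method, since Lemma
\ref{le:envelope} uses algebraic groups.

\end{document}
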